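\documentclass{article}
\usepackage[a4paper,vmargin=3truecm,hmargin=2truecm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{On the Yang--Baxter non-integrability of the quantum Rabi model}
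\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jaynes--Cummings Hamiltonian is generated by a transfer matrix, and Batchelor and Zhou asked whether this remains true for the quantum Rabi model. Batchelor recently excluded single-row transfer matrices for the rational $R$-matrix and asked whether a double-row transfer matrix could succeed. We prove that it cannot. Our result covers single-row and double-row transfer matrices for Yang's $R$-matrix of any rank and for the six-vertex and eight-vertex $R$-matrices. If they generate the Rabi Hamiltonian with nonzero coupling and level splitting, then all entries of the monodromy matrix commute. The bias and the spin are arbitrary, and the entries may contain exponentials of the oscillator operators. For Yang's matrix we exclude quasi-classical limits as well. The proof passes to positive characteristic, where the transfer algebra is finite over a central subalgebra.
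\end{abstract}

\section{Introduction}

The Jaynes--Cummings Hamiltonian
\[
 H_{\rm JC}=a^\dag a+\Delta\sigma_z+g(a\sigma_++a^\dag\sigma_-)
\]
can be solved by the quantum inverse scattering method \cite{BK}. There is a matrix of operators $T(u)$, the monodromy matrix, whose entries obey exchange relations given by a solution $R$ of the Yang--Baxter equation. The traces $\tr T(u)$ commute and generate $H_{\rm JC}$, and the off-diagonal entries create its eigenvectors.

Restoring the counter-rotating terms and adding a bias gives, after a rotation of the spin, the asymmetric quantum Rabi model
\begin{equation}\label{eq:rabi}
 H_\epsilon=a^\dag a+g(a+a^\dag)\sigma_z+\Delta\sigma_x+\epsilon\sigma_z .
\end{equation}
Braak \cite{Br} determined its spectrum and proposed a criterion under which the case $\epsilon=0$ is integrable, owing to its parity. For $2\epsilon\in\Z$ the parity survives as a hidden symmetry $J_\epsilon$, found by Mangazeev, Batchelor and Bazhanov \cite{MBB}. Reyes-Bustos, Braak and Wakayama \cite{RBW} established it for all such $\epsilon$ and showed that $J_\epsilon^2$ is a polynomial in $H_\epsilon$.

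These results do not say whether \eqref{eq:rabi} comes from a transfer matrix. Batchelor and Zhou \cite{BZ} posed this question. They found monodromy matrices for zero level splitting and for zero oscillator frequency, and argued that none should exist in between. Amico, Frahm, Osterloh and Ribeiro \cite{AFOR} had shown that, for their spin-boson Lax operators, open boundaries produce rotating and counter-rotating terms together while twisted periodic boundaries do not (see also \cite{AFOW}). Double-row transfer matrices are therefore the natural candidates, although the Hamiltonians obtained in this way are not of the form \eqref{eq:rabi}.

The question needs some care, because $T(u)=(u+H)I$ satisfies the single-row exchange relations for every Hamiltonian $H$. Such a solution has commuting entries and gives no information on $H$. One should ask for a monodromy matrix whose entries do \emph{not} all commute. In this form the question was recently answered by Batchelor \cite{Bat} for single-row transfer matrices and the rational $R$-matrix. He proved that, for any auxiliary dimension and any constant twist, entries polynomial in $a$, $a^\dag$ and the spin must be polynomials in the Hamiltonian. He also treated higher spins and some non-polynomial entries. At the end of \cite{Bat} he asks whether a double-row transfer matrix with noncommuting monodromy entries can generate the Rabi Hamiltonian for $g,\Delta>0$.

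We answer this question in the negative. The same proof applies to the six-vertex and eight-vertex $R$-matrices, with periodic or open boundaries. Its starting point is that over $\overline{\mathbb F}_p$ the crossing parameter always has finite order, so that every $R$-matrix behaves as it does at a root of unity. We show that a cyclic determinant of fused transfer matrices then yields so many central elements that the transfer algebra is finite over them. If this algebra contains the Hamiltonian, every entry of $T$ is annihilated by a polynomial in left and right multiplication by the Hamiltonian. For the Rabi model this is very restrictive, because the symbols of $a^\dag a$ and $a+a^\dag$ are algebraically independent. In the Jaynes--Cummings model, by contrast, the square of the symbol of the interaction is a multiple of the symbol of $a^\dag a$.

Several ingredients have a history. Extra central elements were constructed at roots of unity by Tarasov \cite{Tar} and by Belavin and Jimbo \cite{BJ}, and for Yangians in characteristic $p$ by Brundan and Topley \cite{BrT}. Cyclic determinants of transfer matrices appear in \cite{BR} and, for open chains, in \cite{Nep}. The cancellation of poles in our argument is a form of the product identities at inhomogeneity points used in \cite{WYCS}. Reduction modulo $p$ was applied to quantum integrable systems in \cite{BT,Kon}. The analysis of operators commuting with $H_\epsilon$ by their terms of highest degree is carried out in \cite{RBW}, and it is extended to ladder operators in \cite[\S2.2, \S2.5]{Bat}. The second step of Proposition~\ref{prop:rigid} adapts that computation. Polynomial relations in left and right multiplication are studied, in characteristic zero, in \cite[\S2.4]{Bat}.

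Section~\ref{sec:results} contains the definitions and the results, and Section~\ref{sec:proofs} the proofs.

\section{Main results}\label{sec:results}

We treat all spins at once. Let $S_x,S_z$ be the spin matrices of an irreducible representation of dimension $r\ge2$, and put
\begin{equation}\label{eq:H}
 H=a^\dag a+U(a+a^\dag)+B,\qquad U=2gS_z,\quad B=2\Delta S_x+2\epsilon S_z ,
\end{equation}
with $g,\Delta,\epsilon\in\C$. For $r=2$ this is \eqref{eq:rabi}, and for $r>2$ it is the biased Dicke model at fixed total spin.

We use the Bargmann realization $a^\dag=z$, $a=\partial=d/dz$ on $\C^r$-valued meromorphic functions. Let $\W={\rm Mat}_r(\C(z)[\partial])$, and let $\Gamma$ be the group of operators
\begin{equation}\label{eq:gamma}
 (\gamma\psi)(z)=c\,e^{\alpha z}\psi(\lambda z+\beta),\qquad c,\lambda\in\C^\times,\ \alpha,\beta\in\C .
\end{equation}
The entries of monodromy matrices will be taken from the algebra $\A$ generated by $\W$ and $\Gamma$. Besides all polynomials in $a$, $a^\dag$ and the spin, it contains the reflection $\mathcal P=(-1)^{a^\dag a}$, the operators $q^{a^\dag a}$ and $e^{\alpha a^\dag+\beta a}$, and the $q$-oscillator $z^{-1}(1-q^{z\partial})$.

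Let $V=\C^n$ with $n\ge2$, and let $P$ be the flip of $V\otimes V$. We consider the following $R$-matrices.
\begin{enumerate}
\item[(Y)] Yang's matrix $R(u)=u+\eta P$, for any $n$. Here we put $G=\C$ and $\Omega=\{0\}$.
\item[(B)] Baxter's matrix \cite{Bax}, for $n=2$:
\[
 R(u)=\begin{bmatrix}\sn(u+\eta)&0&0&d(u)\\0&\sn u&\sn\eta&0\\0&\sn\eta&\sn u&0\\d(u)&0&0&\sn(u+\eta)\end{bmatrix},
 \qquad d(u)=\kappa\sn\eta\,\sn u\,\sn(u+\eta).
\]
Here $\sn$ has modulus $\kappa$ with $\kappa^2\ne1$. The case $\kappa=0$, where $\sn=\sin$, is the six-vertex matrix, and $\kappa\neq0$ is the eight-vertex matrix. We let $G$ be the quotient of $\C$ by the periods of $\sn$, and $\Omega=\{u\in G:2u=0\}$.
\end{enumerate}
In all cases we assume $\eta\notin\Omega$. We regard $G$ as an algebraic group, namely the additive group, the multiplicative group with coordinate $e^{iu}$, or an elliptic curve. Its field of rational functions is $\C(G)$.

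\begin{dfn}
Let $\D$ be an algebra and let $T(u)$ be an $n\times n$ matrix with entries in $\D\otimes\C(G)$. It is a \emph{single-row monodromy matrix} over $\D$ if
\begin{equation}\label{eq:RTT}
 R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v).
\end{equation}
Its transfer matrix is then $t(u)=\tr T(u)$. It is a \emph{double-row monodromy matrix} \cite{Skl} if
\begin{equation}\label{eq:RE}
 R_{12}(u-v)T_1(u)R_{12}(u+v)T_2(v)=T_2(v)R_{12}(u+v)T_1(u)R_{12}(u-v).
\end{equation}
In this case we also fix a matrix $K(u)$ with entries in $\C(G)$ such that
\begin{equation}\label{eq:dual}
 R_{12}(v-u)K_1(u)R_{12}(-u-v-n\eta)K_2(v)=K_2(v)R_{12}(-u-v-n\eta)K_1(u)R_{12}(v-u),
\end{equation}
and the transfer matrix is $t(u)=\tr K(u)T(u)$.
\end{dfn}

The \emph{coefficients} of an element of $\D\otimes\C(G)$ are its images in $\D$ under linear functionals on $\C(G)$. They span a finite-dimensional space. The coefficients of $T$ are those of its entries. Fusion, which we recall below, gives commuting transfer matrices $t_1=t,\ t_2,\dots,t_n$. The \emph{transfer algebra} $\B$ is the unital algebra generated by all their coefficients.

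We assume neither a factorization of $T$ nor the invertibility of $T$ or $K$. Products of local spin and oscillator Lax operators over $\A$ are thus included, with operator-valued twists or reflection matrices inside $T$.

\begin{thm}\label{thm:main}
Assume $g\Delta\ne0$. Let $T$ be a single-row or double-row monodromy matrix over $\A$, for an $R$-matrix of type {\rm(Y)} or {\rm(B)}. If its transfer algebra contains $H$, or any nonconstant polynomial in $H$, then all coefficients of $T$ commute with $H$ and with each other.
\end{thm}

The condition on the parameters is sharp, and for the Rabi model the possible entries can be listed.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item The Hamiltonian \eqref{eq:H} lies in the transfer algebra of a monodromy matrix over $\A$ with noncommuting coefficients if and only if $g\Delta=0$.
\item In Theorem~\ref{thm:main}, let $r=2$, $g,\Delta>0$ and $\epsilon\in\mathbb R$. Suppose that the coefficients of $T$ are polynomials in $a$, $a^\dag$, $\mathcal P$ and the spin. Then they lie in $\C[H_\epsilon]$ if $2\epsilon\notin\Z$, and in $\C[H_\epsilon]+J_\epsilon\C[H_\epsilon]$ if $2\epsilon\in\Z$.
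\end{enumerate}
\end{cor}

Spin-boson Hamiltonians are often extracted from transfer matrices only in a limit, such as a quasi-classical expansion or the contraction of a large spin to an oscillator. For Yang's matrix this route is closed too. In the next statement the ground field is $\C(\hbar)$.

\begin{thm}\label{thm:limit}
Assume $g\Delta\ne0$. Let $T$ be a single-row or double-row monodromy matrix over $\W\otimes\C(\hbar)$ for Yang's matrix, with any nonzero $\eta\in\C(\hbar)$. Suppose that its transfer algebra contains an element $H_\hbar$ which is regular at $\hbar=0$ and equals $H$ there. Then all coefficients of $T$ commute with each other.
\end{thm}

Here $T$, $K$ and $\eta$ may have zeros or poles at $\hbar=0$, and $H_\hbar-H$ may have any degree in $a$ and $a^\dag$.

\begin{rem}
For single-row matrices of type (Y) with polynomial coefficients, Theorem~\ref{thm:main} is contained in \cite{Bat}, where formal series in $u^{-1}$ are also allowed. Our proof uses the rational dependence on $G$, which holds for finite products of the usual Lax and reflection matrices. We make no claim about other $R$-matrices, about Gaudin algebras that do not arise as in Theorem~\ref{thm:limit}, or about limits in type (B). Some restriction on the entries is unavoidable, since a noncommuting solution can be built from any two eigenvectors of different energies \cite[\S2.4]{Bat}.
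\end{rem}

\section{Proof of the main results}\label{sec:proofs}

We first study the commutator with $H$. We then construct central elements in positive characteristic, and finally combine the two. Until the proof of Corollary~\ref{cor:main} we assume $g\Delta\ne0$. Thus $U=\diag(g_1,\dots,g_r)$ has distinct entries with sum zero, and $B_{ij}\ne0$ for $|i-j|=1$.

Jets of a function at distinct points are independent, and distinct exponentials are independent over $\C(z)$. Hence
\[
 \A=\bigoplus_{\gamma\in\Gamma/\C^\times}\W\gamma,\qquad \gamma z\gamma^{-1}=\lambda z+\beta,\qquad \gamma\partial\gamma^{-1}=\lambda^{-1}(\partial-\alpha).
\]
We call elements of the form $Y\gamma$ \emph{homogeneous}. To define the symbol of $Y\in\W$, write the functions of $z$ on the left, expand them at $z=\infty$, and replace $\partial$ by a commuting variable $\xi$. We obtain $Y=Y_d+Y_{d-1}+\cdots$, where the entries of $Y_e$ are forms of degree $e$ in $\C[z^{\pm1},\xi]$. If $Y_d\ne0$, we call $d$ the degree and $Y_d$ the leading symbol of $Y\gamma$.

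We have $[H,Y\gamma]=(\delta Y)\gamma$ with $\delta Y=HY-Y\gamma H\gamma^{-1}$. Put $E=z\partial_z-\xi\partial_\xi$. In terms of symbols,
\begin{equation}\label{eq:delta}
 (\delta Y)_{ij}=\ell_{ij}Y_{ij}+(EY+BY-YB^\gamma)_{ij}+\cdots,\qquad
 \ell_{ij}=(g_i-\lambda g_j+\alpha)z+\Bigl(g_i-\frac{g_j+\beta}{\lambda}\Bigr)\xi .
\end{equation}
Here $B^\gamma-B$ is a constant diagonal matrix, and the omitted terms lower the degree by one. For $\gamma=1$ the complete formula is
\begin{equation}\label{eq:delta1}
 \delta Y=(z+\xi)[U,Y]+EY+[B,Y]+U\partial_zY-(\partial_\xi Y)U .
\end{equation}

\begin{dfn}
A position $(i,j)$ is \emph{resonant} for $\gamma$ if $\ell_{ij}=0$. The element $Y\gamma$ is \emph{resonant} if it is zero or its leading symbol vanishes at all other positions.
\end{dfn}

Each row and each column has at most one resonant position. Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $H$.

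\begin{lem}\label{lem:torsion}
If $Z$ is homogeneous and $F(\mathsf L,\mathsf R)Z=0$ for a nonzero polynomial $F$, then $Z$ is resonant. This holds over a ground field of any characteristic. In characteristic zero, an element that commutes with a nonconstant polynomial in $H$ commutes with $H$.
\end{lem}

\begin{proof}
Let $Z=Y\gamma$ have degree $d$. Give $x$ weight $2$ and $y$ weight $1$, and let $F_0(x,y)$ be the part of $F(x,x-y)$ of highest weight, say $e$. By \eqref{eq:delta}, the part of degree $d+e$ of $F(\mathsf L,\mathsf R)Z$ has entries $F_0(z\xi,\ell_{ij})(Y_d)_{ij}$. If $\ell_{ij}\ne0$, then $z\xi$ and $\ell_{ij}$ are algebraically independent, so $(Y_d)_{ij}=0$.

For the last statement we may assume that $Z$ is homogeneous. Let $f$ be monic of degree $m\ge1$. Then $[f(H),Z]$ is obtained from $[H,Z]$ by applying $(f(\mathsf L)-f(\mathsf R))/(\mathsf L-\mathsf R)$. This operator multiplies leading symbols by $m(z\xi)^{m-1}$, so it is injective.
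\end{proof}

\begin{prop}\label{prop:rigid}
Let $\Y\subset\A$ be a unital subalgebra which contains $H$ and is spanned by homogeneous elements. Suppose that all its homogeneous elements are resonant. Then $\Y$ is commutative, $\Y\subset\C[H]\oplus\W\mathcal P$, and every element of $\Y$ is integral over $\C[H]$.
\end{prop}

\begin{proof}
Let $Y\gamma\in\Y$ have degree at most $d$. Then $Y_d$ vanishes at the nonresonant positions, so $(\delta Y)\gamma\in\Y$ also has degree at most $d$. Anything proved for all such $Y$ therefore applies to every $\delta^kY$. We also use the following fact.
\begin{quote}
$(*)$\quad If $h$ is a form, $c\in\C$, and $z+\xi$ divides $(E+c)^kh$ for all $k\ge0$, then $h=0$.
\end{quote}
Indeed, the monomials of $h$ have distinct eigenvalues under $E$, so each of them would be divisible by $z+\xi$.

\smallskip
\emph{Step 1. If $Y_d\ne0$, then $\det Y_d\ne0$ and $\gamma$ is a multiple of $1$ or $\mathcal P$.}
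At a resonant position $(i,j)$, formula \eqref{eq:delta} gives
\[
 ((\delta Y)_d)_{ij}=(E+c_{ij})(Y_d)_{ij},\qquad c_{ij}=B_{ii}-B^\gamma_{jj}.
\]
Suppose that $(Y_d)_{ij}\ne0$ and that row $i'$ of $Y_d$ is zero, where $|i-i'|=1$. Then row $i'$ of $(\delta^kY)_d$ is zero for all $k$. We have $\ell_{i'j}=(g_{i'}-g_i)(z+\xi)$, and the vanishing of $((\delta Y)_d)_{i'j}$ reads
\[
 (g_{i'}-g_i)(z+\xi)(Y_{d-1})_{i'j}+B_{i'i}(Y_d)_{ij}=0 .
\]
Applying this to $\delta^kY$, we see that $z+\xi$ divides all $(E+c_{ij})^k(Y_d)_{ij}$. This contradicts $(*)$.

Hence every row of $Y_d$ is nonzero. The resonant positions then form a permutation $\pi$, and $\det Y_d\ne0$. Summing the equations $g_i+\alpha=\lambda g_{\pi(i)}$ and $\lambda g_i=g_{\pi(i)}+\beta$ over $i$ gives $\alpha=\beta=0$. It follows that $\lambda^2=1$.

\smallskip
\emph{Step 2. $\Y\cap\W=\C[H]$.}
For $\gamma=1$ the resonant positions are the diagonal ones. In degree $d$, formula \eqref{eq:delta1} gives $(\delta Y)_d=EY_d$ and
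\[
 (g_i-g_j)(z+\xi)(Y_{d-1})_{ij}=B_{ij}\bigl((Y_d)_{ii}-(Y_d)_{jj}\bigr)\qquad(i\ne j).
\]
By $(*)$, neighbouring diagonal entries of $Y_d$ are equal. Thus $Y_d=fI$ for a form $f$, and $Y_{d-1}$ is diagonal. The same holds for every $\delta^kY$.

Write $(Y_{d-1})_{11}-(Y_{d-1})_{22}=(g_1-g_2)h$. In degree $d-1$, the entry $(1,2)$ of \eqref{eq:delta1} shows that $z+\xi$ divides $h$. The diagonal entries show that $\delta$ acts by
\[
 (f,h)\longmapsto(Ef,\ Eh+(\partial_z-\partial_\xi)f).
\]
Put $\nabla=\partial_z+\partial_\xi$ and $h'=h-\nabla f$. Since $[E,\nabla]=\partial_\xi-\partial_z$, this action becomes $(f,h')\mapsto(Ef,Eh')$. Therefore $z+\xi$ divides $Q(E)h'+\nabla Q(E)f$ for every polynomial $Q$.

The eigenvalues of $E$ in degrees $d$ and $d-1$ have opposite parity. We can thus choose $Q$ so that $Q(E)$ kills $h'$ and selects one monomial $z^\mu\xi^\nu$ of $f$. At $\xi=-z$ we have $\nabla(z^\mu\xi^\nu)=(-1)^\nu(\mu-\nu)z^{d-1}$, so $\mu=\nu$. Consequently a nonzero $Y$ has leading symbol $c(z\xi)^\nu I$ with $\nu\ge0$. In particular its degree is not negative. Subtracting $cH^\nu$ and repeating, we get $Y\in\C[H]$.

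\smallskip
\emph{Step 3.} Let $0\ne Z\in\Y\cap\W\mathcal P$. By Step~1, $Z$ is not a zero divisor, and degrees add in products of $Z$ and $H$. By Step~2, $Z^2$ and $(HZ)^2$ are polynomials in $H$, and the second is nonconstant. Lemma~\ref{lem:torsion} shows that $HZ$ commutes with $H$, and hence so does $Z$. If $Z'\in\Y\cap\W\mathcal P$, then $Z'Z$ and $ZZ'$ lie in $\C[H]$. So $Z$ commutes with $ZZ'$, which gives $Z[Z,Z']=0$ and $[Z,Z']=0$. Finally, $X=f(H)+Z$ satisfies $(X-f(H))^2=Z^2\in\C[H]$.
\end{proof}

By Lemma~\ref{lem:torsion}, the proposition applies in particular to the commutant of $H$ in $\A$.

\medskip
We now turn to the $R$-matrices. Let $\overline G$ be the smooth complete curve containing $G$, and let $\mathfrak p$ be the polar divisor of $R$ on $\overline G$. We also regard the subgroup $\Omega$ as a divisor; it has the same degree as $\mathfrak p$. A subscript on a divisor denotes translation. Let $\Lambda^m\subset V^{\otimes m}$ be the space of antisymmetric tensors. We use the following standard properties (see \cite{Bax,Skl}).

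\begin{enumerate}
\item[(R1)] $R$ satisfies the Yang--Baxter equation $R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v)$, and $R_{12}=R_{21}$. The products $R(u)R(-u)$ and $\rho(u)=R^{t_1}(u)R^{t_1}(-u-n\eta)$ are nonzero scalar functions. The values $R(0)$ and $R(-\eta)$ are nonzero multiples of $P$ and $1-P$.
\item[(R2)] In type (B), the product $R_{13}(x)R_{23}(x-\eta)$ acts on $\Lambda^2\otimes V$ as the scalar $D(x)=\sn^2x-\sn^2\eta$, and
\[
 \operatorname{div}D+\mathfrak p+\mathfrak p_\eta=\Omega_\eta+\Omega_{-\eta}.
\]
\item[(R3)] In type (B), for $\omega\in\Omega$, the matrix $R(x+\omega)$ is a scalar function times the conjugate of $R(x)$ by $1$ or by a Pauli matrix in the second factor. For $\kappa\neq0$ both $\sigma_x$ and $\sigma_z$ occur. For $\kappa=0$ the matrix $\sigma_z$ occurs, and $R(x)/\sin x$ takes the values $\diag(q^{\pm1},1,1,q^{\pm1})$, $q=e^{i\eta}$, at the two points of $\overline G\setminus G$. Up to a scalar these two values are conjugate by $\sigma_x$ in the second factor.
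\end{enumerate}

To check (R2) and (R3), let $\omega_1,\omega_2$ be the half-periods with $\sn(x+\omega_1)=-\sn x$ and $\sn(x+\omega_2)=1/(\kappa\sn x)$. These two shifts give $\sigma_z$ and $\sigma_x$. For $\kappa\ne0$ we have $\mathfrak p=\mathfrak q+\mathfrak q_{-\eta}$, where $\mathfrak q$ consists of $\omega_2$ and $\omega_1+\omega_2$. The function $D$ has polar divisor $2\mathfrak q$, and its zeros are $\pm\eta$ and $\pm\eta+\omega_1$. For $\kappa=0$ only $\omega_1=\pi$ is present, $\mathfrak p=\overline G\setminus G$, and $D$ has polar divisor $2\mathfrak p$.

The next two lemmas hold over any field of characteristic zero or $p>n$ over which $R$ has these properties. We begin with fusion \cite{KRS,MN}, giving the details because $T$ is an arbitrary operator-valued solution.

For $\bu=(u_1,\dots,u_m)$ put, in the single-row case, $T_\bu=T_1(u_1)\cdots T_m(u_m)$ and $K_\bu=1$. In the double-row case put
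\[
 T_\bu=T_1(u_1)\,R_{12}(u_1+u_2)\cdots R_{1m}(u_1+u_m)\,T_{(u_2,\dots,u_m)},
\]
where the last factor acts in the spaces $2,\dots,m$. Define $K_\bu$ by writing the word for $T_\bu$ backwards, with $K$ in place of $T$ and $\widehat R(x)=R(-x-n\eta)/\rho(x)$ in place of $R(x)$. For an additional copy $V_\sa$ of $V$, put
\[
 R_\bu(v)=R_{1\sa}(u_1-v)\cdots R_{m\sa}(u_m-v).
\]
Let $\check R_i=P_{i,i+1}R_{i,i+1}$, and let $s_i$ exchange $u_i$ and $u_{i+1}$. Each of the families $X_\bu=T_\bu,\ K_\bu,\ R_\bu(v)$ satisfies
\begin{equation}\label{eq:exchange}
 \check R_i(u_i-u_{i+1})\,X_\bu=X_{s_i\bu}\,\check R_i(u_i-u_{i+1}).
\end{equation}
For $m=2$ this is \eqref{eq:RTT}, \eqref{eq:RE}, \eqref{eq:dual} or the Yang--Baxter equation. For larger $m$, the additional $R$-matrices involving $i$ and $i+1$ occur in pairs, through which $\check R_i$ passes by the Yang--Baxter equation.

If $u_{i+1}=u_i-\eta$, then \eqref{eq:exchange} for $s_i\bu$ shows that $X_\bu$ preserves the image of $\check R_i(-\eta)$. This image consists of the tensors antisymmetric in $i$ and $i+1$. Hence, for the string $[u]_m=(u,u-\eta,\dots,u-(m-1)\eta)$, each $X_{[u]_m}$ preserves $\Lambda^m$, and also $V\otimes\Lambda^{m-1}$. We define
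\[
 t_m(u)=\tr_{\Lambda^m}K_{[u]_m}T_{[u]_m},\qquad t_0=1 .
\]
In particular $t_{n+1}=0$.

\begin{lem}\label{lem:fusion}
\begin{enumerate}
\item We have $[t_m(u),t_{m'}(u')]=0$, and
\begin{equation}\label{eq:fusion}
 t_1(u)t_m(u-\eta)-t_{m+1}(u)=\tr_{(V\otimes\Lambda^m)/\Lambda^{m+1}}K_{[u]_{m+1}}T_{[u]_{m+1}} .
\end{equation}
\item Let $T'(u)=R_{0\sa}(u-v)T_0(u)$ in the single-row case, and $T'(u)=R_{0\sa}(u-v)T_0(u)R_{0\sa}(u+v)$ in the double-row case, where $0$ labels the auxiliary space. Then $T'$ is a monodromy matrix over $\End V_\sa\otimes\D$. Moreover $T'_\bu$ equals $R_\bu(v)T_\bu$ or $R_\bu(v)T_\bu R_\bu(-v)$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bu=[u]_m$ and $\bu'=[u']_{m'}$. We claim that
\begin{equation}\label{eq:mult}
 \tr_{\Lambda^m\otimes\Lambda^{m'}}K_{\bu\bu'}T_{\bu\bu'}=t_m(u)t_{m'}(u').
\end{equation}
This is clear in the single-row case. In the double-row case, $T_{\bu\bu'}=T_\bu MT_{\bu'}$ and $K_{\bu\bu'}=K_{\bu'}\widehat MK_\bu$. Here $M=\prod_i\prod_jR_{i,m+j}(u_i+u'_j)$ with increasing indices, and $\widehat M$ is the reversed product of the matrices $\widehat R$.

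Both $M$ and $\widehat M$ satisfy \eqref{eq:exchange} in $\bu$ and in $\bu'$. So we can write $M=\sum M_\mu\otimes M'_\mu$ and $\widehat M=\sum\widehat M_\nu\otimes\widehat M'_\nu$ with factors that preserve $\Lambda^m$ and $\Lambda^{m'}$. By the definition of $\rho$, the partial transposes of $M$ and $\widehat M$ in the first $m$ spaces are inverse to each other. This means that $\sum M_\mu\widehat M_\nu\otimes\widehat M'_\nu M'_\mu=1$. The left side of \eqref{eq:mult} equals
\[
 \sum_{\mu,\nu}\tr_{\Lambda^m}(M_\mu\widehat M_\nu K_\bu T_\bu)\,\tr_{\Lambda^{m'}}(K_{\bu'}\widehat M'_\nu M'_\mu T_{\bu'}),
\]
which proves the claim.

The product of matrices $\check R_i$ that moves $\bu$ past $\bu'$ is invertible and conjugates $K_{\bu\bu'}T_{\bu\bu'}$ into $K_{\bu'\bu}T_{\bu'\bu}$. By the Yang--Baxter equation it carries the image of each $\check R_i(-\eta)$ within a string to the corresponding image after the move. It therefore maps $\Lambda^m\otimes\Lambda^{m'}$ onto $\Lambda^{m'}\otimes\Lambda^m$, and commutativity follows from \eqref{eq:mult}. Taking the strings $[u]_1$ and $[u-\eta]_m$ in \eqref{eq:mult} gives \eqref{eq:fusion}.

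The formula for $T'_\bu$ is immediate in the single-row case. In the double-row case it follows by induction from
\[
 R_{1\sa}(u_1+v)R_{1j}(u_1+u_j)R_{j\sa}(u_j-v)=R_{j\sa}(u_j-v)R_{1j}(u_1+u_j)R_{1\sa}(u_1+v).
\]
The formula shows that $T'_\bu$ satisfies \eqref{eq:exchange}, so $T'$ is a monodromy matrix.
\end{proof}

We say that $T'$ is obtained by \emph{adding a site} at $v$. The next lemma controls the poles in $v$. Near a point $x_0\in\overline G$, let $N_i(x)$ be $R_{i\sa}(x-(i-1)\eta)$ divided by a local equation of the divisor $(\Omega-\mathfrak p)_{(i-1)\eta}$. Thus $N_i$ has a simple pole at $x_0$ if $x_0-(i-1)\eta\in\Omega$, and it is regular otherwise.

\begin{lem}\label{lem:local}
Let $1\le m\le n$.
\begin{enumerate}
\item If $x_0\notin\Omega$, then $N_1\cdots N_m$ is regular at $x_0$ on $\Lambda^m\otimes V_\sa$.
\item If $x_0\in\Omega$, then $N_1\cdots N_{m+1}$ is regular at $x_0$ on $\bigl((V\otimes\Lambda^m)/\Lambda^{m+1}\bigr)\otimes V_\sa$.
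\end{enumerate}
\end{lem}

\begin{proof}
In type (Y) we may take $N_i=1+\eta P_{i\sa}/(x-(i-1)\eta)$. On antisymmetric tensors $P_{1\sa}P_{i\sa}=P_{i\sa}P_{1i}=-P_{i\sa}$. Induction then gives
\[
 N_1\cdots N_m=1+\frac\eta x\sum_{i=1}^mP_{i\sa}\qquad\text{on }\Lambda^m\otimes V_\sa,
\]
which proves the first statement. It also shows that, on $V\otimes\Lambda^m\otimes V_\sa$, the product $N_1\cdots N_{m+1}$ has at most a simple pole at $0$, with residue
\[
 \eta P_{1\sa}\Bigl(1-\sum_{i=2}^{m+1}P_{i\sa}\Bigr)=\eta\Bigl(1-\sum_{i=2}^{m+1}P_{1i}\Bigr)P_{1\sa}.
\]
The image of this residue lies in $\Lambda^{m+1}\otimes V_\sa$, which proves the second statement.

In type (B), property (R2) says that $N_1N_2$ acts on $\Lambda^2\otimes V_\sa$ as a local equation of $\Omega_{-\eta}-\Omega$. This gives the first statement for $m=2$, and the case $m=1$ is clear. It also gives the second statement for $m=2$, because $N_2N_3$ has a zero at $x_0\in\Omega$ which cancels the pole of $N_1$. For $m=1$ and $x_0=0$, the residue of $N_1N_2$ is a multiple of $P_{1\sa}(1-P_{2\sa})=(1-P_{12})P_{1\sa}$, whose image lies in $\Lambda^2\otimes V_\sa$. The other points of $\Omega$ follow from (R3).
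\end{proof}

Now let the ground field $k$ be algebraically closed of characteristic $p>n$, and suppose that \emph{$\eta$ has finite order $N$ in $G$}. This is automatic in type (Y), where $N=p$, and in all types when $k=\overline{\mathbb F}_p$. Let $u$ be the generic point of $G$, and put $u_j=u-j\eta$ for $j\in\Z/N\Z$.

Let $e_j$ be the standard row vectors of length $N$, and let $\chi(\zeta)$ be the determinant of the matrix with rows
\begin{equation}\label{eq:rows}
 \varrho_j=\sum_{m=0}^n(-\zeta)^m\,t_m(u_j)\,e_{j+m},\qquad j\in\Z/N\Z .
\end{equation}
Its entries commute by Lemma~\ref{lem:fusion}. A term of the determinant is a choice of integers $m_j$ for which $j\mapsto j+m_j$ is a permutation. The arcs $\{j,\dots,j+m_j-1\}$ then cover all points of $\Z/N\Z$ the same number of times. Hence
\[
 \chi(\zeta)=1+\chi_1\zeta^N+\dots+\chi_n\zeta^{nN},
\]
and we have the following homogeneity property.
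\begin{quote}
$(**)$\quad If each $t_m(u_j)$ is multiplied by $b_jb_{j+1}\cdots b_{j+m-1}$, with scalars $b_j$, then $\chi_m$ is multiplied by $(\prod_jb_j)^m$.
\end{quote}

\begin{prop}\label{prop:central}
For every single-row or double-row monodromy matrix $T$ over a $k$-algebra $\D$, the coefficients of $\chi_1^2,\dots,\chi_n^2$ commute with all coefficients of $T$.
\end{prop}

\begin{proof}
Add a site $\sa$ at $v$ to obtain $T'$, and then a site $\sbb$ at $w$ to obtain $T''$. Denote the transfer matrices of $T''$ by $t''_m$ and the coefficients of its determinant by $\chi''_m(v,w)$. We shall compute $\chi''_m(v,w)^2$ in terms of $\chi_m^2$.

\smallskip
\emph{Step 1. The dependence on $v$ and $w$ is a scalar factor.}
Over the algebraic closure of $k(G)$, choose a function $\phi(v)$ whose divisor is the sum over $j$ of the pullbacks of $\Omega-\mathfrak p$ under $v\mapsto u_j-v$. This divisor has degree zero, so it is principal if $\overline G=\mathbb P^1$. In the elliptic case its points add up to $-2N\eta=0$, so it is again principal. Put $\Phi(v)=\phi(v)$ in the single-row case and $\Phi(v)=\phi(v)\phi(-v)$ in the double-row case. We claim that
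\[
 \Theta_m=\Phi(v)^{-m}\Phi(w)^{-m}\chi''_m(v,w)
\]
is independent of $v$ and $w$.

Treat $w$ as a generic parameter and fix a point $v_0\in\overline G$. Divide each factor $R(u_j\mp v)$ in $T''(u_j)$ by a local equation at $v_0$ of the corresponding pullback of $\Omega-\mathfrak p$. Let $\tau_{m,j}$ be the resulting rescaling of $t''_m(u_j)$. By $(**)$, the determinant formed from the $\tau_{m,j}$ has coefficients $\Theta_m$, up to scalars that are units at $v_0$.

Call $j$ \emph{singular} if $u_j-v_0\in\Omega$ or, in the double-row case, $u_j+v_0\in\Omega$. Since $u$ is generic, the two possibilities cannot both occur at $v_0$, even for different $j$. Since $\eta\notin\Omega$, two consecutive indices are never both singular.

By Lemma~\ref{lem:fusion}(2), the variable $v$ enters $K_\bu T''_\bu$ only through the factors $R_\bu(\pm v)$. All factors preserve the subspaces in \eqref{eq:fusion}. If $j$ is not singular, Lemma~\ref{lem:local}(1) shows that every $\tau_{m,j}$ is regular at $v_0$. If $j$ is singular, \eqref{eq:fusion} and Lemma~\ref{lem:local}(2) show that
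\[
 \tau_{m+1,j}-\tau_{1,j}\tau_{m,j+1}
\]
is regular at $v_0$ for $0\le m\le n$. For each singular $j$, replace the row $\varrho_j$ of the rescaled matrix by
\[
 \varrho_j+\zeta\tau_{1,j}\varrho_{j+1}
 =e_j+\sum_{m=0}^n(-\zeta)^{m+1}\bigl(\tau_{m+1,j}-\tau_{1,j}\tau_{m,j+1}\bigr)e_{j+m+1}.
\]
The rows $\varrho_{j+1}$ used here are not themselves modified, so the determinant is unchanged. All its entries are now regular at $v_0$. Thus $\Theta_m$ has no pole on the complete curve $\overline G$, and it is independent of $v$. The same argument applies to $w$.

\smallskip
\emph{Step 2. $\Theta_m^2$ is a nonzero scalar multiple of $1\otimes1\otimes\chi_m^2$.}
In type (Y), let $v$ and $w$ tend to infinity. The added $R$-matrices, after rescaling, tend to the identity, and the assertion follows from $(**)$.

In type (B), apply (R3) and $(**)$. Translating $v$ by $\Omega$, and for $\kappa=0$ also comparing the two points of $\overline G\setminus G$, we find that conjugation by $\sigma_x$ or $\sigma_z$ on $V_\sa$ multiplies $\Theta_m$ by a scalar. These conjugations are involutions, so they fix $\Theta_m^2$. The same holds on $V_\sbb$. Therefore $\Theta_m^2=1\otimes1\otimes\theta$ for some $\theta$.

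To identify $\theta$, set $v=w+\eta$ with $w$ generic. By (R2), the entries of $T''(u)$ preserve the antisymmetric line in $V_\sa\otimes V_\sbb$. On this line $T''(u)$ equals $D(u-w)T(u)$ in the single-row case and $D(u-w)D(u+v)T(u)$ in the double-row case. By $(**)$, $\theta$ is a nonzero scalar multiple of $\chi_m^2$.

\smallskip
\emph{Step 3.} In the single-row case, \eqref{eq:RTT} for $T'$ gives
\[
 R_\bu(w)T'_\bu\,T'_\sbb(w)=T'_\sbb(w)\,T'_\bu R_\bu(w),
\]
where $R_\bu(w)$ now acts on $V_\sbb$. The entries of $R_\bu(w)$ commute with those of $T'_\bu$, so the two orders of their product have the same trace over $\Lambda^m$. Hence $T'_\sbb(w)$ commutes with all $t''_m(u_j)$, and so with $\chi''_m(v,w)$.

In the double-row case, \eqref{eq:RE} for $T'$ says that $T'_\sbb(w)$ intertwines the entries of $T''$ with the entries of the matrix obtained from $T''$ by replacing $w$ by $-w$. Hence
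\[
 \chi''_m(v,w)\,T'_\sbb(w)=T'_\sbb(w)\,\chi''_m(v,-w),
\]
and we recall that $\Phi(-w)=\Phi(w)$.

In both cases $T'_\sbb(w)$ commutes with $\Theta_m$, and so with $\chi_m^2$ by Step~2. It differs from $T_\sbb(w)$ by invertible matrices with scalar entries. Thus $\chi_m^2$ commutes with $T(w)$. Since $u$ and $w$ are independent, the coefficients commute.
\end{proof}

\begin{ex}
Take $\eta=1$, $p=3$, $h=a^\dag a$ and the oscillator solution $T(u)=\left[\begin{smallmatrix}u+h&a\\a^\dag&1\end{smallmatrix}\right]$ of \eqref{eq:RTT} for Yang's matrix. Then $t_1=u+h+1$ and $t_2=u-1$, and
\[
 -\chi_1=\prod_jt_1(u_j)-\sum_jt_2(u_j)t_1(u_{j+2})=(u+h)^3-(u+h)+1 .
\]
Indeed $h^3-h=(a^\dag)^3a^3$ is central in characteristic $3$.
\end{ex}

Let $\mathcal C\subset\B$ be the unital algebra generated by the coefficients of $\chi_1^2,\dots,\chi_n^2$.

\begin{prop}\label{prop:finite}
The transfer algebra $\B$ is a finitely generated $\mathcal C$-module.
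\end{prop}

\begin{proof}
Write $t_m=\sum_iy_{m,i}f_{m,i}(u)$, where for each $m$ the functions $f_{m,i}$ are linearly independent over $k$. Regard the $y_{m,i}$ as commuting indeterminates of weight $m$. The coefficients of the $\chi_m^2$ become homogeneous polynomials of positive weight.

Their only common zero is the origin. Indeed, at any other point let $m$ be the largest index with $t_m\ne0$. Then $\chi_m=\pm\prod_jt_m(u_j)\ne0$. By the Nullstellensatz, these polynomials generate an ideal of finite codimension. By the graded Nakayama lemma, the polynomial ring is finite over the subalgebra that they generate. Mapping the polynomial ring onto $\B$ proves the proposition.
\end{proof}

\begin{cor}\label{cor:relation}
Let $h\in\D$ commute with $\B$, and let $\B$ contain a nonconstant polynomial in $h$. Suppose that $\B$ has finitely many generators $y$, each satisfying an equation $Q(h,y)=0$ with $Q\in k[x,y]$ of positive degree in $y$. Let $\mathsf L,\mathsf R$ denote left and right multiplication by $h$. Then there is a nonzero $F\in k[x,y]$ such that $F(\mathsf L,\mathsf R)$ vanishes on the algebra generated by $h$ and the coefficients of $T$. If all the $Q$ are monic in $y$, then $F$ can be chosen monic in $y$.
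\end{cor}

\begin{proof}
Let $\mathcal Z$ be the centralizer of $\mathcal C$ in $\D$. It contains $h$, $\B$ and, by Proposition~\ref{prop:central}, the coefficients of $T$. Let $\mathcal E$ be the commutative algebra of operators on $\mathcal Z$ generated by $\mathsf L$, $\mathsf R$ and the left multiplications by $\B$. We view it as a $k[x]$-algebra through $x\mapsto\mathsf L$.

By Proposition~\ref{prop:finite}, $h$ is integral over $\mathcal C$. On $\mathcal Z$, left and right multiplication by an element of $\mathcal C$ agree. Hence $\mathsf R$ is integral over the algebra of left multiplications by $\B$. It follows that $\mathcal E\otimes_{k[x]}k(x)$ is finite-dimensional over $k(x)$, which gives $F$. In the monic case $\mathcal E$ is a finite $k[x]$-module, which gives a monic $F$.
\end{proof}

It remains to pass from $\C$ to $k=\overline{\mathbb F}_p$. Suppose that we are given finitely many elements of $\A$, finitely many identities between them, and finitely many complex numbers that should remain nonzero. Let $\Gamma_0\subset\Gamma$ be generated by the operators $\gamma$ that occur, put $C=\Gamma_0\cap\C^\times$, and fix representatives for $\Gamma_0/C$. Choose a finitely generated ring $\mathfrak o\subset\C$ containing
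\begin{itemize}
\item $1/n!$, and the given numbers together with their inverses;
\item the parameters $\lambda^{\pm1},\alpha,\beta$ of the generators of $\Gamma_0$, and hence of all its elements;
\item the scalars in the identities, and the coefficients of the rational functions of $z$ that occur, written with monic denominators;
\item $c^{\pm1}$ for each of the finitely many relations $\gamma\gamma'=c\gamma''$ between representatives that are used in the identities.
\end{itemize}
The quotient of $\mathfrak o$ by a maximal ideal is a finite field. This gives a homomorphism $\pi:\mathfrak o\to k=\overline{\mathbb F}_p$ with $p>n$.

Let $\W_k$ be the algebra of $r\times r$ matrices over $k(z)[\partial]$, where $[\partial,f]=f'$ is the only relation imposed on $\partial$. The group $\Gamma_0$ acts on $\W_k$ through the reduced parameters. Since $k^\times$ is divisible, the restriction of $\pi$ to $C\cap\mathfrak o^\times$ extends to a character $\pi:C\to k^\times$. Define
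\[
 \A_k=(\W_k\rtimes\Gamma_0)/(c-\pi(c):c\in C)=\bigoplus_{\gamma\in\Gamma_0/C}\W_k\gamma .
\]
The given elements reduce to elements of $\A_k$, and these satisfy the given identities. Symbols reduce coefficient by coefficient, and Lemma~\ref{lem:torsion} holds in $\A_k$.

The data $G$, $\Omega$, $\eta$, $R$, $K$ and any finite set of functions on $G$ are also defined over a finitely generated ring. After enlarging $\mathfrak o$, their reductions retain the type of $G$, the condition $\eta\notin\Omega$, the properties (R1)--(R3), and any prescribed linear independence of the functions. The equations \eqref{eq:RTT} and \eqref{eq:RE} amount to finitely many identities between coefficients. A monodromy matrix over $\A$ therefore reduces to one over $\A_k$, and a given finite set of generators of its transfer algebra reduces to generators of the reduced transfer algebra.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
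Let $f(H)\in\B$ with $f$ monic and nonconstant. The algebra $\B$ is commutative, so it commutes with $H$ by Lemma~\ref{lem:torsion}. By Proposition~\ref{prop:rigid}, applied to the commutant of $H$, each of the finitely many generators of $\B$ satisfies a monic equation over $\C[H]$.

Let $\Y$ be the unital algebra generated by $H$ and the homogeneous components of the coefficients of $T$. By Proposition~\ref{prop:rigid}, it suffices to prove that every homogeneous $Z\in\Y$ is resonant. Suppose that the leading symbol of $Z$ has a nonzero entry at a position with $\ell_{ij}\ne0$. Reduce to $k=\overline{\mathbb F}_p$, keeping this entry and $\ell_{ij}$ nonzero, and preserving the following identities:
\begin{itemize}
\item the exchange relation for $T$, and the expression of $Z$ in the generators of $\Y$;
\item the expression of $f(H)$ in the generators of $\B$;
\item the commutation of the generators of $\B$ with $H$, and their monic equations over $\C[H]$.
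\end{itemize}

Call $X\in\A_k$ \emph{finite} if $k[H]Xk[H]$ is a finitely generated left $k[H]$-module. Equivalently, $X$ is annihilated by some $F(\mathsf L,\mathsf R)$ with $F$ monic in the second variable. Homogeneous components of finite elements are finite, since $\mathsf L$ and $\mathsf R$ preserve each $\W_k\gamma$. Sums and products of finite elements are finite as well. For products, if $X_i$ and $X'_j$ generate the two left modules, then $k[H]XX'k[H]$ lies in the left module generated by the $X_iX'_j$, and $k[H]$ is noetherian.

By Corollary~\ref{cor:relation}, the reduced coefficients of $T$ are finite. Hence the reduction of $Z$ is finite, and so it is resonant by Lemma~\ref{lem:torsion}. This contradicts the choice of the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For a $\C(\hbar)$-subspace $\mathcal V\subset\W\otimes\C(\hbar)$, let $\mathcal V^0\subset\W$ be the space of values at $\hbar=0$ of those elements of $\mathcal V$ that are regular there. If $\mathcal V$ is finite-dimensional, then $\dim_\C\mathcal V^0=\dim_{\C(\hbar)}\mathcal V$.

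The algebra $\B^0$ commutes with $H$, so $\B^0=\C[H]$ by Proposition~\ref{prop:rigid}. The elements of $\B$ of degree at most $d\geq0$ therefore span a space of dimension at most $d/2+1$. For $y\in\B$, the $(M+1)^2$ elements $H_\hbar^iy^j$ with $0\le i,j\le M$ have degree $O(M)$, so they are linearly dependent for large $M$. The powers of $H_\hbar$ alone are independent. Thus $y$ satisfies an equation $Q(H_\hbar,y)=0$ of positive degree in $y$.

Let $\Y$ be the unital $\C(\hbar)$-algebra generated by the coefficients of $T$; it contains $H_\hbar$. Let $Z\in\Y$ be regular at $\hbar=0$, and suppose that $Z(0)$ is not resonant. Reduce the complex constants to $k=\overline{\mathbb F}_p$ as before. We keep $\eta$ and the leading coefficients of the equations $Q$ nonzero, keep $Z$ and $H_\hbar$ regular at $\hbar=0$, and keep $Z(0)$ nonresonant.

In type (Y), $\eta$ has order $p$ over any field of characteristic $p$. So Corollary~\ref{cor:relation} applies over the algebraic closure of $k(\hbar)$, with $h=H_\hbar$. It gives a nonzero $F$ such that $F(\mathsf L,\mathsf R)Z=0$, where $\mathsf L$ and $\mathsf R$ refer to $H_\hbar$. This condition is linear in $F$ and defined over $k(\hbar)$. We may therefore take $F\in k[\hbar][x,y]$ not divisible by $\hbar$. Setting $\hbar=0$ contradicts Lemma~\ref{lem:torsion}.

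All elements of the algebra $\Y^0$ are thus resonant, and $\Y^0=\C[H]$ by Proposition~\ref{prop:rigid}. By induction on $M$, every regular element of $\Y$ is congruent modulo $\hbar^M$ to a polynomial in $\hbar$ and $H_\hbar$. The commutator of two such elements is divisible by every power of $\hbar$, so it is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first statement, the case $g\Delta\neq0$ is Theorem~\ref{thm:main}. If $g\Delta=0$, then $U$ and $B$ commute. The operators $b=a+U$ and $b'=a^\dag+U$ satisfy $[b,b']=1$, $[H,b]=-b$ and $[H,b']=b'$. These relations imply that
\[
 T(u)=\begin{bmatrix}u+\eta H&\eta b\\b'&1\end{bmatrix}
\]
solves \eqref{eq:RTT} for Yang's matrix. Its trace is $u+1+\eta H$, and its entries do not commute. This is the usual oscillator Lax matrix; compare \cite{BZ} for $\Delta=0$.

For the second statement, Theorem~\ref{thm:main} and Proposition~\ref{prop:rigid} show that each coefficient has the form $f(H_\epsilon)+\mathcal PQ$, where $Q\in{\rm Mat}_2(\C[a,a^\dag])$ and $[H_\epsilon,\mathcal PQ]=0$. By \cite[Theorem~2.2 and Proposition~2.3]{RBW}, such an operator $\mathcal PQ$ is zero if $2\epsilon\notin\Z$, and it belongs to $J_\epsilon\C[H_\epsilon]$ if $2\epsilon\in\Z$.
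\end{proof}

\end{document}
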